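\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\girth}[1]{\mathcal{GIRTH}_{#1}}
\newcommand{\girthplus}[1]{\mathcal{GIRTH}^+_{#1}}

\begin{document}

\title{Large-girth roots of graphs from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamaszek and Adamaszek proved that $r$-th powers of graphs of girth at least $2r+3$ can be recognized in polynomial time, and that all such roots without degree one vertices can be listed. We give a short proof of both statements that relies on no outside result. The original argument reduces the trees attached to a root, by means of a gadget, to the general tree root problem, whose solution it quotes. We replace both the gadget and the quoted algorithm by one greedy rule.
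\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, simple and connected. The \emph{$r$-th power} $H^r$ of a graph $H$ is obtained by joining every two vertices at distance at most $r$, and $H$ is then an \emph{$r$-th root} of $H^r$. For a class of graphs one would like to decide whether a given $G$ has an $r$-th root in the class, and to construct such roots.

With no restriction on the root the decision problem is NP-complete already for $r=2$ \cite{MotSud}. For trees it was solved in polynomial time by Kearney and Corneil \cite{KeaCor} and in linear time by Chang, Ko and Lu \cite{CKL}. Tree roots are far from unique, so these algorithms must coordinate many choices.

Between the two extremes lie graphs without short cycles. Following \cite{AA}, write $\girth{\geq g}$ for the class of graphs of girth at least $g$, trees included, and $\girthplus{\geq g}$ for those among them that have no \emph{leaves} (vertices of degree one). The \emph{core} of a graph other than a tree is what remains when leaves are deleted for as long as possible. Recognizing squares is polynomial for roots of girth at least six \cite{4auth} and NP-complete for girth five \cite{FarKar}. For general $r$, Levenshtein \cite{Lev} conjectured that a root in $\girthplus{\geq 2r+3}$ is unique, and Adamaszek and Adamaszek proved the following two theorems. In both, $r$ may be part of the input.

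\begin{theorem}[\cite{AA}]
\label{theorem:leafless}
All $r$-th roots in $\girthplus{\geq 2r+3}$ of a graph $G$ can be listed in time $O(|E(G)|^2)$.
\end{theorem}

\begin{theorem}[\cite{AA}]
\label{theorem:main}
One can decide in polynomial time whether $G$ has an $r$-th root in $\girth{\geq 2r+3}$. One can also construct in polynomial time a tree root, if there is any, and one root in this class for each possible core.
\end{theorem}

The proof in \cite{AA}, the only one we know of, calls a tree root algorithm \cite{KeaCor,CKL} in two places. It does so directly, to test for a tree root, and through a gadget with two ``tails'', to rebuild the trees attached to the core.

\medskip
\paragraph{\textbf{Our contribution.}} We prove both theorems without quoting any result. There are three simplifications.
\begin{itemize}
\item All trees are built by one greedy rule: \emph{join the deepest missing vertex to the current tree by the shortest path that fits}. A parity remark and one exchange of an edge justify it. This removes the tails, the gadget and the dependence on \cite{KeaCor,CKL}.
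\item In a leafless root, the neighbours of an endpoint of a known edge are found by a single maximization, in place of three successive set constructions.
\item One short lemma serves to identify these neighbours, the core, and all distances from the core.
\end{itemize}

We keep the plan of \cite{AA}: detect the core by inclusions between neighbourhoods, grow it from a guessed edge, and attach trees with prescribed depths. Growing a root from a local guess was used earlier for squares \cite{Lau,4auth}. Our Lemma \ref{lemma:distance} is a variant of \cite[Lemmas 4.1--4.3]{AA}, and the candidates of Section \ref{section:leafless} are essentially their set $S_{x,y}$. Locating vertices relative to the centre or a longest path of a tree root is not new either (cf.\ \cite{KeaCor,CKL}). The nested balls in Lemma \ref{lemma:chain} are a familiar reason why tree powers are strongly chordal in the sense of \cite{Far}. The NP-completeness result of \cite{AA} for smaller girth is a separate matter and is not treated here.

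Section \ref{section:auxiliary} contains the lemma on distances and the greedy rule. Theorem \ref{theorem:leafless} is proved in Section \ref{section:leafless} and Theorem \ref{theorem:main} in Section \ref{section:leaves}.

\section{Auxiliary results}
\label{section:auxiliary}

Let $G$ have vertex set $V$, with $n$ vertices and $m$ edges. We assume that the input has $2\leq r<n$. Indeed, for $r=1$ the only root is $G$, and for $r\geq n$ only trees qualify and their powers are complete.

We write $d(u,v)$ for the distance in the root under discussion and put
$$B_v^k=\{u\in V: d(u,v)\leq k\},\qquad B_v=B_v^r.$$
The ball $B_v$ is the closed neighbourhood of $v$ in $G$, so it is known. From any known ball we obtain a larger one by
\begin{equation}
\label{eq:grow}
B_v^{k+r}=\bigcup_{u\in B_v^k}B_u.
\end{equation}
A vertex $v$ is \emph{universal} if $B_v=V$, and $u,v$ are \emph{twins} if $B_u=B_v$. Exchanging two twins is an automorphism of $G$, so it turns roots into roots. We use the same letter for a subgraph and its vertex set.

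Our algorithms try polynomially many guesses about a root. A guess is dropped if some step cannot be performed, and each resulting graph is verified before it is output. Hence only correct guesses need to be analysed.

\subsection{Distances from the core.}
A root $H\in\girth{\geq 2r+3}$ has the following property.
\begin{itemize}
\item[(P)] If $v$ and $w$ are the ends of a path of length $r+1$, then $w\notin B_v$.
\end{itemize}
Otherwise a second path, of length at most $r$, would create a cycle of length at most $2r+1$.

\begin{lemma}
\label{lemma:distance}
Let $H\in\girth{\geq 2r+3}$ be a root with core $C$. For $x\in C$, $v\in V$ and $0\leq j\leq r$,
$$d(v,x)\leq j\iff B_x^{r-j}\cap C\subseteq B_v.$$
\end{lemma}
\begin{proof}
The forward implication is the triangle inequality. If the inclusion holds, then $x\in B_v$, so $k=d(v,x)\leq r$. Since $C$ has no leaves, a shortest path from $v$ to $x$ can be prolonged by $r+1-k$ edges of $C$. By (P) its new end is not in $B_v$, hence not in $B_x^{r-j}$. Thus $r+1-k>r-j$, that is, $k\leq j$.
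\end{proof}

\subsection{Trees with prescribed depths.}
Consider the following problem.

\medskip
\begin{tabular}{ll}
\textbf{Problem.} & ROOTED-$r$-TH-TREE-ROOT\\
\textbf{Instance.} & A graph $G$, a vertex $c$ and a function $h\colon V\to\{0,1,2,\ldots\}$.\\
\textbf{Task.} & Find a tree $T$ with $T^r=G$ and $d_T(c,v)=h(v)$ for all $v$.
\end{tabular}
\medskip

We call such a $T$ a \emph{solution}. It is viewed as hanging from $c$, so that $h$ is the depth, and each vertex counts as its own descendant. The parent of a vertex may vary between solutions, but the ball of the parent does not.

\begin{lemma}
\label{lemma:parent}
Let $p$ be the parent of $u$ in a solution, and let $X=\{w\in B_u: h(w)<h(u)+r\}$. Then
$$B_p=\bigcap\{B_q : h(q)=h(u)-1,\ X\subseteq B_q\}.$$
\end{lemma}
\begin{proof}
The set $X$ is $B_u$ without the descendants of $u$ at distance $r$ from $u$. Hence $B_p^{r-1}\subseteq X\subseteq B_p$, and $p$ is one of the vertices $q$. For any such $q$ we have $B_p^{r-1}\subseteq B_q$, so $d(w,p)=r$ implies $d(w,q)\leq r+1$. Since $h(p)=h(q)$, these two distances have the same parity, so in fact $d(w,q)\leq r$. Thus $B_p\subseteq B_q$.
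\end{proof}

Let $K$ be a subtree of a solution $T$ with $c\in K$, and let $u$ be a deepest vertex outside $K$. Let $u=u_0,u_1,u_2,\ldots$ be the path from $u$ to $c$ in $T$, and put $A_i=B_{u_i}$. Lemma \ref{lemma:parent} computes $A_{i+1}$ from $A_i$ and the number $h(u)-i$, without knowledge of $T$. We say that $x\in K$ \emph{fits} if $\ell=h(u)-h(x)$ is positive and
\begin{equation}
\label{eq:fit}
A_i\cap K=\{w\in K: d_K(w,x)+\ell-i\leq r\}\qquad\text{for } 0\leq i<\ell.
\end{equation}
In words, the path $u_0,\ldots,u_{\ell-1}$ would get the right neighbours in $K$ if it were hung from $x$. The lowest ancestor of $u$ in $K$ certainly fits.

\begin{lemma}
\label{lemma:exchange}
Suppose that every vertex of $K$ other than $c$ has a descendant in $K$ of depth at least $h(u)$. Let $x$ be a deepest vertex that fits, and $\ell=h(u)-h(x)$. Then $u_0,\ldots,u_{\ell-1}\notin K$, and replacing the edge $u_{\ell-1}u_\ell$ by $u_{\ell-1}x$ turns $T$ into a solution $T'$.
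\end{lemma}
\begin{proof}
The lowest ancestor of $u$ in $K$ is no deeper than $x$, so the set $S$ of descendants of $u_{\ell-1}$ is disjoint from $K$. As $h(x)=h(u_\ell)$, the graph $T'$ is a tree with the same depths as $T$. Assume $x\neq u_\ell$, so that $x\neq c$. Only distances between $v\in S$ and $w\notin S$ can change. We show that $d_T(v,w)\leq r$ if and only if $d_{T'}(v,w)\leq r$.

First let $w\in K$. By the choice of $u$, the vertex $v$ has the depth of some $u_i$ with $i<\ell$. Then $d_T(v,w)=d_T(u_i,w)$ and $d_{T'}(v,w)=d_K(w,x)+\ell-i$, so the claim is \eqref{eq:fit}.

Now let $w\notin K$, and let $z$ be the lowest common ancestor of $x$ and $u_\ell$. If $w$ is not a descendant of $z$, the two distances are equal. If it is, both are at most $L=2(h(u)-h(z))$, so it suffices to prove $L\leq r$. Take a descendant $y\in K$ of $x$ of depth $h(u)$. The path
$$u_0,\ldots,u_{\ell-1},u_\ell,\ldots,z,\ldots,x,\ldots,y$$
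of $T$ has length $L$. Its segment from $u_{\ell-1}$ to $x$ has length at most $r$, because $x\in A_{\ell-1}$ by \eqref{eq:fit}. If $L>r$, extend this segment to a subpath of length $r+1$, with ends $u_i$ and $y'\in K$. Then $y'\notin A_i$, whereas $d_K(y',x)+\ell-i=r+1-d_T(u_\ell,x)\leq r$. This contradicts \eqref{eq:fit}.
\end{proof}

\begin{algorithm}[h!]
\caption{\textbf{Input:} $G,r,c,h$. \textbf{Output:} a solution, if one exists}
\label{algorithm:greedy}
\begin{algorithmic}
\STATE $K:=$ the single vertex $c$
\WHILE{some vertex is outside $K$}
 \STATE take a deepest vertex $u\notin K$ and compute $A_0,A_1,\ldots$ by Lemma \ref{lemma:parent}
 \STATE take a deepest vertex $x\in K$ that fits and put $\ell:=h(u)-h(x)$
 \STATE take distinct $v_0,\ldots,v_{\ell-1}\notin K$ with $B_{v_i}=A_i$ and $h(v_i)=h(u)-i$
 \STATE add the path $v_0,\ldots,v_{\ell-1},x$ to $K$
\ENDWHILE
\STATE \textbf{return} $K$
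\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{theorem:rooted}
Algorithm \ref{algorithm:greedy} solves ROOTED-$r$-TH-TREE-ROOT in polynomial time.
\end{theorem}
\begin{proof}
There are fewer than $n$ rounds, each polynomial. Assuming that a solution exists, we show by induction that $K$ is always contained in one. Every added path reaches depth $h(u)$, and $h(u)$ never increases between rounds, so Lemma \ref{lemma:exchange} applies. It gives a solution containing $K$ and the path $u_0,\ldots,u_{\ell-1},x$. In particular the $v_i$ can be chosen. However they are chosen, $u_i$ and $v_i$ are equal or are twins of the same depth outside $K$. Exchanging them for each $i$ gives a solution containing the enlarged $K$.
\end{proof}

\section{Algorithm for roots without leaves}
\label{section:leafless}

Given vertices $x$ and $y$, call $z\neq x$ a \emph{candidate} if $B_y\cap B_z\subseteq B_x$.

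\begin{theorem}
\label{theorem:edge}
Let $xy$ be an edge of a root $H\in\girthplus{\geq 2r+3}$. The neighbours of $x$ in $H$ other than $y$ are exactly the candidates $z$ that maximize $|B_y\cap B_z|$.
\end{theorem}
\begin{proof}
Put $I=B_x^{r-1}$. If $z\neq x$ and $w\in (B_y\cap B_z)\setminus I$, then the shortest paths from $w$ to $y$ and to $z$ avoid $x$, since $d(w,x)\geq r$.

If $z\neq y$ is a neighbour of $x$, such a $w$ would give a cycle of length at most $2r+2$ through $y,x,z$. Hence $B_y\cap B_z=I$, and $z$ is a candidate. There is at least one such neighbour.

Now let $z$ be any candidate, and suppose that such a $w$ exists. Let $\delta$ be the distance from $y$ in $H-x$, so $\delta(w)\leq r$. There is a path $x,y,\ldots,v$ of length $r+1$ with $v\in B_z$. Indeed, if $\delta(z)\geq r$, take $v$ with $\delta(v)=r$ on the shortest path from $w$ to $z$. If $\delta(z)<r$, prolong a path $x,y,\ldots,z$ of length $\delta(z)+1$, which is possible as $H$ has no leaves. Then $v\in B_y\cap B_z$, but $v\notin B_x$ by (P), a contradiction.

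So $B_y\cap B_z\subseteq I$ for every candidate $z$. Equality implies $d(z,x)=1$, by Lemma \ref{lemma:distance} with $j=1$. By the same lemma with $j=0$, the vertex $y$ is not a candidate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:leafless}]
Take a vertex of minimum degree in $G$ and guess an edge of the root at this vertex. There are at most $2m/n$ choices. Theorem \ref{theorem:edge} turns one known edge at a vertex into all edges at that vertex, so a graph search recovers the root in $n$ steps.

A step takes time $O(m)$: for all $w\in B_y$ and $z\in B_w$, increase a counter at $z$, and disqualify $z$ if $w\notin B_x$. We drop the guess if it produces an edge outside $G$. Otherwise breadth-first search from every vertex checks the degrees, the girth and the $r$-th power in time $O(nm)$. To avoid repetitions, output a root only when the guessed edge is its first edge at the initial vertex, in some fixed order. The total time is $O(m^2)$.
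\end{proof}

\section{Allowing leaves}
\label{section:leaves}

We now prove Theorem \ref{theorem:main}. The first two subsections deal with roots that contain a cycle, and the third with trees.

\subsection{Finding the core.}
Let $H\in\girth{\geq 2r+3}$ be a root that is not a tree. It consists of its core $C$ and disjoint trees $T_x$, one hanging from each $x\in C$, with $x\in T_x$.

\begin{lemma}
\label{lemma:core}
Start with $R=V$. While there are $u\in R$ and $v\in V\setminus\{u\}$ with $B_u\cap R\subseteq B_v$, delete $u$ from $R$. The process ends with $R=V(C)$.
\end{lemma}
\begin{proof}
As long as $C\subseteq R$, no vertex of $C$ can be deleted, by Lemma \ref{lemma:distance} with $j=0$. If $R\neq V(C)$, take $u\in R$ farthest from $C$ and let $v$ be its parent. Every other vertex of $R$ is closer to $v$ than to $u$, so $u$ can be deleted.
\end{proof}

Shortest paths between core vertices stay in the core, so $C^r=G[R]$. Theorem \ref{theorem:leafless} therefore gives a list of graphs containing $C$, and we try each of them.

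\subsection{Attaching the trees.}
Once $C$ is known, Lemma \ref{lemma:distance} gives $B_x^j$ for all $x\in C$ and $j\leq r$, and \eqref{eq:grow} gives it for larger $j$. So for every vertex $v$ we know its nearest core vertex and its distance $h(v)$ from it. In particular we know the sets $V(T_x)$.

The tree $T_x$ is a solution of the instance $(G[V(T_x)],x,h)$, so Theorem \ref{theorem:rooted} finds some solution. Replacing the trees $T_x$ by arbitrary solutions changes neither the cycles of $H$ nor its $r$-th power, because the distance between $u\in T_x$ and $v\in T_y$ for $x\neq y$ remains $h(u)+d_C(x,y)+h(v)$. We thus obtain a root in $\girth{\geq 2r+3}$ with core $C$. Moreover, all such roots arise by varying the solutions.

\subsection{Roots that are trees.}
Quoting \cite{KeaCor} here, as is done in \cite{AA}, would finish the proof. However, Algorithm \ref{algorithm:greedy} covers this case too, since we can compute all the depths it needs.

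If $G$ is complete, a star is a root. Otherwise a longest path $P$ of a tree root $T$ has length $D>r$. Guess its ends $a,b$ and its vertex $c$ with $d(a,c)=\lfloor D/2\rfloor$, and let $h$ be the distance from $c$. Write $\bar v$ for the vertex of $P$ nearest to $v$. Since $P$ is longest,
\begin{equation}
\label{eq:longest}
d(v,\bar v)\leq\min\{d(a,\bar v),d(b,\bar v)\}.
\end{equation}

\begin{lemma}
\label{lemma:chain}
The sets $B_q$ with $q\in B_a$ are exactly the balls $B_a^k$ with $r\leq k\leq 2r$.
\end{lemma}
\begin{proof}
For $q\in B_a$ put $s=d(q,\bar q)$ and $t=d(a,\bar q)$, so that $s\leq t$ and $s+t\leq r$. We claim that $B_q=B_a^{r+t-s}$. If $\bar w$ lies on the path from $a$ to $\bar q$, then $d(w,\bar q)\leq t$ by \eqref{eq:longest}. Hence $d(w,q)\leq r$ and $d(w,a)\leq 2t\leq r+t-s$, and $w$ is in both sets. Every other $w$ satisfies $d(w,a)=d(w,q)+t-s$, which proves the claim. The vertices $q\in P\cap B_a$ give all the stated radii.
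\end{proof}

The balls $B_a^k$ grow strictly until they reach $V$. So sorting the distinct sets $B_q$ by size identifies $B_a^k$ for $r\leq k\leq 2r$, and \eqref{eq:grow} gives the larger balls. Thus we know $d(v,a)$ whenever it exceeds $r$, and likewise $d(v,b)$. In particular we know $D$.

By \eqref{eq:longest}, the greatest distance from $v$ to any vertex is $e(v)=\max\{d(v,a),d(v,b)\}$, so $v$ is universal exactly when $e(v)\leq r$. The path from $v$ to the farther of $a$ and $b$ (to $b$ in a tie) passes through $c$. Therefore
$$h(v)=\begin{cases}e(v)-\lfloor D/2\rfloor&\text{if } d(v,a)>d(v,b),\\ e(v)-\lceil D/2\rceil&\text{otherwise.}\end{cases}$$
This computes the depth of every non-universal vertex, and it shows that
\begin{itemize}
\item[(U)] no universal vertex is deeper than a non-universal one.
\end{itemize}

Run Algorithm \ref{algorithm:greedy} with two changes. Choose $u$ among the non-universal vertices only, stopping when none is left outside $K$, and impose no depth condition on $v_i$ when $A_i=V$. The invariant is now that $K$ lies in a tree root that has the computed depths and satisfies (U). Lemmas \ref{lemma:parent} and \ref{lemma:exchange} apply to that tree with its own depth function. The proof of Theorem \ref{theorem:rooted} carries over, for the following reasons.
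\begin{itemize}
\item By (U), $u$ is a deepest vertex outside $K$. Depths inside $K$ are read from $K$.
\item The sets $A_i$ are still computable. If $A_i=V$, then $A_{i+1}=V$ by (U). Otherwise apply Lemma \ref{lemma:parent} to $u_i$. All universal vertices belong to $X$ by (U), and universal vertices $q$ can be left out of the intersection, an empty intersection being $V$.
\item The permutation of twins outside $K$ that takes each $u_i$ to $v_i$ may now mix universal vertices of different depths. This preserves the invariant.
\end{itemize}

When the loop stops, $K$ is a subtree of a root and all vertices outside $K$ are universal. If there are any, one of them is adjacent to $K$ in that root, so some $x\in K$ is within distance $r-1$ of all of $K$. Attach the remaining vertices as leaves to any such $x$. As $r\geq 2$, they are universal in the $r$-th power of the resulting tree, which is therefore a root of $G$. This completes the proof of Theorem \ref{theorem:main}. \qed

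\section{Conclusions and open problems}

The girth assumption serves only to find the core and the distances from it. The remaining freedom lies in rooted trees, where the greedy choice is always safe. We have not tried to make Algorithm \ref{algorithm:greedy} fast, and it would be interesting to know whether it can match the linear time of \cite{CKL}.

Like its counterpart in \cite{AA}, Theorem \ref{theorem:edge} shows that two distinct roots in $\girthplus{\geq 2r+3}$ share no edge. Levenshtein's conjecture, which we do not settle, would follow from any rule that names one edge of such a root in terms of $G$ alone.

\begin{thebibliography}{9}

\bibitem{AA} A.~Adamaszek, M.~Adamaszek, \textit{Large-girth roots of graphs}, Proc. 27th STACS, LIPIcs 5 (2010) 35--46. Numbering as in arXiv:0909.4011.

\bibitem{CKL} M.-S.~Chang, M.-T.~Ko, H.-I~Lu, \textit{Linear-time algorithms for tree root problems}, Proc. 10th SWAT, LNCS 4059 (2006) 411--422.

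\bibitem{Far} M.~Farber, \textit{Characterizations of strongly chordal graphs}, Discrete Mathematics 43 (1983) 173--189.

\bibitem{FarKar} B.~Farzad, M.~Karimi, \textit{Square-root finding problem in graphs, a complete dichotomy theorem}, arXiv:1210.7684 (2012).

\bibitem{4auth} B.~Farzad, L.~C.~Lau, V.~B.~Le, N.~N.~Tuy, \textit{Computing graph roots without short cycles}, Proc. 26th STACS, LIPIcs 3 (2009) 397--408.

\bibitem{KeaCor} P.~E.~Kearney, D.~G.~Corneil, \textit{Tree powers}, Journal of Algorithms 29 (1998) 111--131.

\bibitem{Lau} L.~C.~Lau, \textit{Bipartite roots of graphs}, ACM Transactions on Algorithms 2 (2006) 178--208.

\bibitem{Lev} V.~I.~Levenshtein, \textit{A conjecture on the reconstruction of graphs from metric balls of their vertices}, Discrete Mathematics 308 (2008) 993--998.

\bibitem{MotSud} R.~Motwani, M.~Sudan, \textit{Computing roots of graphs is hard}, Discrete Applied Mathematics 54 (1994) 81--88.

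\end{thebibliography}
\end{document}
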